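\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Gabor bases generated by the unit square]
{A short proof of the classification of Gabor orthonormal bases
generated by the unit square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabardo, Lai and Wang determined all sets $\Lambda\subset\R^4$ along which the
time-frequency shifts of $\chi_{[0,1]^2}$ form an orthonormal basis of
$L^2(\R^2)$. We give a short, self-contained proof of their theorem. As in their
work, the first step shows that $\Lambda$ is a tiling set for the unit cube of
$\R^4$. The classification then follows from two applications of an elementary
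fact: if two functions on a product of Euclidean spaces depend on different
factors and never jump at the same point, then one of them is constant.
\end{abstract}

\maketitle

\section{Introduction}

For a window $g\in L^2(\R^d)$ and a point $z=(t,\lambda)\in\R^d\times\R^d$, put
\[
g_z(x)=e^{2\pi i\langle\lambda,x\rangle}g(x-t).
\]
A countable set $\Lambda\subset\R^{2d}$ gives rise to the \emph{Gabor system}
$\G(g,\Lambda)=\{g_z:z\in\Lambda\}$; see \cite{G} for the general theory. This
paper concerns the window $g=\chi_{[0,1]^d}$ and the sets $\Lambda$, not
necessarily lattices, for which $\G(g,\Lambda)$ is an orthonormal basis of
$L^2(\R^d)$.

The corresponding question for exponentials has a geometric answer. Call
$T\subset\R^N$ a \emph{tiling set} if the cubes $z+[0,1]^N$, $z\in T$, overlap
only in null sets and cover $\R^N$ up to a null set. The exponentials with
frequencies in $T$ form an orthonormal basis of $L^2([0,1]^N)$ exactly when $T$
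is a tiling set. Jorgensen and Pedersen \cite{JP} proved this for $N\le3$, and
Lagarias, Reeds and Wang \cite{LRW} and Iosevich and Pedersen \cite{IP} proved
it for all $N$. Kolountzakis \cite{Ko} found another proof, which compares two
packings by the same set of translations.

Gabardo, Lai and Wang \cite{GLW} carried these ideas over to Gabor systems.
Their approach was later applied to unions of two intervals by Agora, Antezana
and Kolountzakis \cite{AAK}; see also Liehr \cite{Li} for recent work on
compactly supported windows and lattices in $\R^2$. The three theorems below are
Theorems 1.2--1.4 of \cite{GLW}. The first is a criterion valid in every
dimension.

\begin{theorem}\label{tiling}
$\G(\chi_{[0,1]^d},\Lambda)$ is an orthonormal basis of $L^2(\R^d)$ if and only
if it is orthogonal and $\Lambda$ is a tiling set in $\R^{2d}$.
\end{theorem}

By a \emph{column set} we mean a set of the form
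\[
\{(m+a,\ j+\mu_m):m,j\in\Z\},\qquad a,\mu_m\in[0,1).
\]
These are the sets called standard in \cite{GLW} when $d=1$.

\begin{theorem}\label{one}
$\G(\chi_{[0,1]},\Lambda)$ is an orthonormal basis of $L^2(\R)$ if and only if
$\Lambda$ is a column set.
\end{theorem}

The main theorem treats $d=2$. Points of $\Lambda$ are written as
$(t_1,t_2,\lambda_1,\lambda_2)$, and \emph{exchanging the variables} means
replacing each of them by $(t_2,t_1,\lambda_2,\lambda_1)$.

\begin{theorem}\label{two}
$\G(\chi_{[0,1]^2},\Lambda)$ is an orthonormal basis of $L^2(\R^2)$ if and only
if, possibly after exchanging the variables,
\begin{equation}\label{form}
\begin{aligned}
\Lambda={}&\bigcup_{n\in\J}
\{(m+a_{n,k},\ n+c,\ j+\mu_{k,m,n},\ k+\nu_n):m,j,k\in\Z\}\\
&\cup\bigcup_{n\in\J'}\bigcup_{m\in\Z}\{(m+a_n,\ n+c)\}\times\Lambda_{m,n},
\end{aligned}
\end{equation}
where $\J$ and $\J'$ partition $\Z$, the numbers
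$c,a_n,a_{n,k},\mu_{k,m,n},\nu_n$ lie in $[0,1)$, and each $\Lambda_{m,n}$ is a
tiling set in $\R^2$.
\end{theorem}

Thus the time plane splits into parallel strips of width one. In a strip with
$n\in\J'$ the translated squares tile, while in a strip with $n\in\J$ they may
overlap. In \cite{GLW} the set $\Lambda$ is translated so as to contain the
origin. This forces $c=0$, and \eqref{form} and its image under the exchange are
then the two families displayed there.

The original proof of Theorem \ref{two}, which is the only one we know of, passes
through five lemmas and a corollary \cite[Section 4]{GLW}. These examine how
orthogonality constrains adjacent squares in the frequency plane, and then
spread the constraints by several inductions. Keller's theorem \cite{Ke} and the
theorem of \cite{LRW} are also used.

We too look only at adjacent cubes, but we pass from local to global information
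by connectedness. To each point $p\in\R^4$ we attach the element of $\Lambda$
whose half-open cube contains $p$, and we regard its coordinates modulo $1$ as
functions of $p$. Lemma \ref{dich}, applied to the pair $(t_1,t_2)$, produces the
strips. Applied to the pair $(t_1,\lambda_2)$, it shows that each strip is of one
of the two kinds. This use of Lemma \ref{dich} is what is new here. Our proof of
Theorem \ref{tiling} is a condensed form of the argument of \cite{Ko,GLW}, with
completeness tested only on shifts of the window, as in \cite{AAK}. Half-open
cubes and residues modulo $1$ along lines are classical tools for cube tilings;
see \cite{Ke,LP}. None of the results just cited is assumed: we need only the
theorems of Plancherel and Tonelli.

Section 2 collects the basic facts on orthogonality and tilings and proves
Theorem \ref{tiling}. Section 3 contains the connectedness arguments and the
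proof of Theorem \ref{one}. Theorem \ref{two} is proved in Section 4.

\section{Preliminaries}

From now on $g=\chi_{[0,1]^d}$. We write $a\equiv b$ when $a-b\in\Z$, and ``for
$q$ near $p$'' means for all $q$ in some neighbourhood of $p$. Two points
$z=(t,\lambda)$ and $z'=(t',\lambda')$ of $\R^{2d}$ are \emph{separated by the
index $r\in\{1,\dots,d\}$} if
\[
t_r-t_r'\in\Z\setminus\{0\},\qquad\text{or}\qquad
t_r=t_r'\ \text{ and }\ \lambda_r-\lambda_r'\in\Z\setminus\{0\}.
\]
In both cases $t_r\equiv t_r'$. We call $z$ and $z'$ \emph{separated} if some
index separates them.

\begin{Lem}\label{orth}
If $z$ and $z'$ are separated, then $g_z\perp g_{z'}$. The converse holds when
$\|z-z'\|_\infty\le1$.
\end{Lem}

\begin{proof}
The inner product $\langle g_z,g_{z'}\rangle$ is a product of $d$ factors. The
$r$th is the integral of $e^{2\pi i(\lambda_r-\lambda_r')u}$ over an interval of
length $\ell=\max(0,1-|t_r-t_r'|)$. It vanishes exactly when $\ell=0$ or
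$\ell(\lambda_r-\lambda_r')\in\Z\setminus\{0\}$, and so it vanishes if $r$
separates the points. When $\|z-z'\|_\infty\le1$, the first alternative means
$|t_r-t_r'|=1$, and the second forces $\ell=1$ and $|\lambda_r-\lambda_r'|=1$.
\end{proof}

By the \emph{cube of} $z\in\R^N$ we shall always mean the half-open cube
$z+[0,1)^N$. Distinct points of a tiling set satisfy $\|z-z'\|_\infty\ge1$.
Hence their cubes are disjoint, and only finitely many of the cubes meet any
bounded set.

\begin{Lem}\label{cubes}
Let $T\subset\R^N$ be a tiling set. Every $p\in\R^N$ lies in the cube of exactly
one point $z(p)\in T$. Moreover,
\begin{enumerate}
\item[(i)] $z_r(p)\bmod1$ is independent of $p_r$, for each $r$;
\item[(ii)] $\|z(q)-z(p)\|_\infty\le1$ for $q$ near $p$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $p$ is not in the cube of $z$, then $p_r<z_r$ or $p_r\ge z_r+1$ for some $r$,
and this remains true when $p_r$ is slightly increased. By local finiteness, an
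uncovered point $p$ would therefore give an uncovered set $p+[0,\varepsilon)^N$
of positive measure. So the cubes partition $\R^N$.

They cut each line parallel to the $r$th axis into unit intervals, which gives
(i). For $q$ near $p$, local finiteness shows that the closure of the cube of
$z(q)$ contains $p$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tiling}]
We may assume that $\G(g,\Lambda)$ is orthogonal, hence orthonormal. Let $H$ be
its closed span. By Lemma \ref{orth}, distinct points of $\Lambda$ satisfy
$\|z-z'\|_\infty\ge1$, so their cubes are disjoint. Let $E$ be the set that
these cubes leave uncovered. We must show that $H=L^2(\R^d)$ if and only if
$|E|=0$.

For $f\in L^2(\R^d)$, Plancherel's theorem in the frequency variable gives
\begin{equation}\label{planch}
\int_{\R^{2d}}|\langle f,g_p\rangle|^2\,dp
=\int_{\R^d}\|f\,g(\cdot-x)\|_2^2\,dx=\|f\|_2^2 .
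\end{equation}
So $F=\chi_{[0,1)^{2d}}$ and $G(p)=|\langle g_p,g\rangle|^2$ both have integral
$1$. Let $\delta_\Lambda=\sum_{z\in\Lambda}\delta_z$. Since
$|\langle g_p,g_z\rangle|^2=G(p-z)$, we have
\[
1-F*\delta_\Lambda=\chi_E,\qquad 1-(G*\delta_\Lambda)(p)=\dist(g_p,H)^2 .
\]
By Tonelli's theorem, $G*(1-F*\delta_\Lambda)$ and $F*(1-G*\delta_\Lambda)$ are
both equal to $1-F*G*\delta_\Lambda$. Integrating these nonnegative functions, we
obtain
\[
|E|=\int_{\R^{2d}}\dist(g_p,H)^2\,dp .
\]
If $H=L^2(\R^d)$, then $|E|=0$. Conversely, if $|E|=0$, then $g_p\in H$ for
almost every $p$, and \eqref{planch} shows that any $f\perp H$ is zero.
\end{proof}

\section{Gabor orthonormal bases and connectedness}

The following lemma is the main tool of the paper. The functions in it may take
values in arbitrary sets.

\begin{Lem}\label{dich}
Let $\alpha$ and $\beta$ be functions of $p=(u,v)\in\R^M\times\R^N$, with
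$\alpha$ independent of $u$ and $\beta$ independent of $v$. Suppose that, for
every $p$, each $q$ near $p$ satisfies $\alpha(q)=\alpha(p)$ or
$\beta(q)=\beta(p)$. Then $\alpha$ or $\beta$ is constant.
\end{Lem}

\begin{proof}
Suppose that neither is constant. As $\R^M$ and $\R^N$ are connected,
$\beta=\beta(u)$ fails to be locally constant at some $u_0$, and
$\alpha=\alpha(v)$ fails to be locally constant at some $v_0$. Then there are
points $q=(u,v)$ arbitrarily close to $p=(u_0,v_0)$ with $\beta(u)\ne\beta(u_0)$
and $\alpha(v)\ne\alpha(v_0)$, contrary to the hypothesis.
\end{proof}

As a first application we recover the well-known description of square tilings
of the plane (see \cite{JP} or \cite[Proposition 3.2]{GLW}).

\begin{Prop}\label{plane}
Let $T\subset\R^2$ be a tiling set.
\begin{enumerate}
\item[(i)] If the first coordinates of its points are all congruent modulo $1$,
then $T$ is a column set.
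\item[(ii)] Either $T$ or its reflection in the diagonal is a column set. In
particular, distinct points of $T$ differ by a nonzero integer in some
coordinate.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $a\in[0,1)$ be the common residue. The line $p_1=m+a$ meets exactly the
squares with $z_1=m+a$. These cut it into unit intervals, so their second
coordinates form a set $\Z+\mu_m$.

(ii) Take $\alpha(p)=z_1(p)\bmod1$ and $\beta(p)=z_2(p)\bmod1$. For $q$ near $p$,
the distance $\|z(q)-z(p)\|_\infty$ is $0$ or $1$, so $\alpha(q)=\alpha(p)$ or
$\beta(q)=\beta(p)$. By Lemmas \ref{cubes}(i) and \ref{dich}, $\alpha$ or $\beta$
is constant. Now apply (i) to $T$ or to its reflection.
\end{proof}

Suppose now that $\G(g,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$. By
Theorem \ref{tiling}, Lemma \ref{cubes} applies to $\Lambda$. For
$p=(x,\xi)\in\R^d\times\R^d$ we write $z(p)=(t(p),\lambda(p))$. Lemmas
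\ref{cubes}(ii) and \ref{orth} show that
\begin{equation}\label{local}
\text{for $q$ near $p$, the points $z(q)$ and $z(p)$ are equal or separated.}
\end{equation}

The next proposition strengthens Lemma \ref{cubes}(i) for the time coordinates.
It is implicit in \cite[Section 3]{GLW}.

\begin{Prop}\label{indep}
If $\G(g,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$, then, for each $r$,
the function $t_r(p)\bmod1$ is independent of both $x_r$ and $\xi_r$.
\end{Prop}

\begin{proof}
Let $P$ be a plane on which all coordinates except $x_r$ and $\xi_r$ are fixed,
and let $p,q\in P$. For $s\ne r$ we have $|t_s(q)-t_s(p)|<1$ and
$|\lambda_s(q)-\lambda_s(p)|<1$, because both half-open cubes meet $P$. So only
the index $r$ can separate $z(q)$ and $z(p)$, and \eqref{local} gives
$t_r(q)\equiv t_r(p)$ for $q\in P$ near $p$. Thus $t_r\bmod1$ is locally constant
on $P$, and hence constant on $P$.
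\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
If the system is an orthonormal basis, then $\Lambda$ is a column set by
Propositions \ref{indep} and \ref{plane}(i). Conversely, a column set is a tiling
set whose distinct points are separated, so Lemma \ref{orth} and Theorem
\ref{tiling} apply.
\end{proof}

\section{Two-dimensional Gabor orthonormal bases}

\begin{proof}[Proof of Theorem \ref{two}]
Exchanging the variables corresponds to the unitary map
$f(x_1,x_2)\mapsto f(x_2,x_1)$, so it does not affect the basis property.
Suppose first that $\G(g,\Lambda)$ is an orthonormal basis of $L^2(\R^2)$.

\medskip
\noindent\emph{Step 1: the strips.} On $\R^4$ take
\[
u=(x_1,\xi_1),\qquad v=(x_2,\xi_2),\qquad
\alpha=t_1\bmod1,\qquad\beta=t_2\bmod1 .
\]
By Proposition \ref{indep}, $\alpha$ is independent of $u$ and $\beta$ is
independent of $v$. By \eqref{local}, each $q$ near $p$ satisfies
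$t_r(q)\equiv t_r(p)$ for $r=1$ or $r=2$. Lemma \ref{dich} shows that $\alpha$ or
$\beta$ is constant. After exchanging the variables if necessary, there is thus
$c\in[0,1)$ such that $t_2\equiv c$ throughout $\Lambda$.

\medskip
\noindent\emph{Step 2: the two kinds of strip.} Fix $n\in\Z$, and let $\Lambda_n$
consist of the points of $\Lambda$ with $t_2=n+c$. By Step 1, the hyperplane
$W=\{x_2=n+c\}$ meets exactly the cubes of these points. On $W$ take
\[
u=(x_1,\xi_1),\qquad v=\xi_2,\qquad
\alpha=t_1\bmod1,\qquad\beta=\lambda_2\bmod1 .
\]
Here $\alpha$ is independent of $u$ by Proposition \ref{indep}, and $\beta$ is
independent of $v$ by Lemma \ref{cubes}(i). Two points of $\Lambda_n$ separated
by the index $1$ have congruent $t_1$. Two points of $\Lambda_n$ separated by the
index $2$ have congruent $\lambda_2$, since they have the same $t_2$. So
\eqref{local} and Lemma \ref{dich} again show that $\alpha$ or $\beta$ is
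constant. This leaves two cases.

\smallskip
(a) \emph{$t_1\equiv a_n$ on $\Lambda_n$, for some $a_n\in[0,1)$.} For $m\in\Z$,
the plane $\{x=(m+a_n,n+c)\}$ meets exactly the cubes with $t=(m+a_n,n+c)$. These
partition the plane, so their frequencies form a tiling set
$\Lambda_{m,n}\subset\R^2$. We put $n$ in $\J'$.

\smallskip
(b) \emph{Otherwise, $\lambda_2\equiv\nu_n$ on $\Lambda_n$, for some
$\nu_n\in[0,1)$.} For $k\in\Z$, the plane $\{(x_2,\xi_2)=(n+c,k+\nu_n)\}$ meets
exactly the cubes with $(t_2,\lambda_2)=(n+c,k+\nu_n)$. Their pairs
$(t_1,\lambda_1)$ therefore form a tiling set in $\R^2$. By Propositions
\ref{indep} and \ref{plane}(i), it is a column set
$\{(m+a_{n,k},\,j+\mu_{k,m,n}):m,j\in\Z\}$. We put $n$ in $\J$.

\smallskip
Taking the union over $n$ gives \eqref{form}.

\medskip
\noindent\emph{Step 3: the converse.} Let $\Lambda$ be as in \eqref{form}. Every
$(x,\xi)\in\R^4$ lies in exactly one of its cubes. Indeed, $x_2$ determines $n$.
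If $n\in\J$, then $\xi_2,x_1,\xi_1$ determine $k,m,j$ in turn. If $n\in\J'$, then
$x_1$ determines $m$, and $\xi$ determines the element of $\Lambda_{m,n}$. Hence
$\Lambda$ is a tiling set.

Given two distinct points of $\Lambda$, consider the first of these labels, in
the order just listed, at which they differ. If it is $n$ or $k$, the index $2$
separates them. If it is $m$ or $j$, the index $1$ does. If it is the element of
$\Lambda_{m,n}$, they have the same $t$ and are separated by Proposition
\ref{plane}(ii). So $\G(g,\Lambda)$ is orthogonal by Lemma \ref{orth}, and it is
an orthonormal basis by Theorem \ref{tiling}.
\end{proof}

\begin{thebibliography}{GLW}

\bibitem[AAK]{AAK} E. Agora, J. Antezana and M. N. Kolountzakis, \emph{Tiling
functions and Gabor orthonormal basis}, Appl. Comput. Harmon. Anal. \textbf{48}
(2020), 96--122; arXiv:1704.02831.

\bibitem[GLW]{GLW} J.-P. Gabardo, C.-K. Lai and Y. Wang, \emph{Gabor orthonormal
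bases generated by the unit cubes}, J. Funct. Anal. \textbf{269} (2015),
1515--1538; arXiv:1411.7765.

\bibitem[G]{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem[IP]{IP} A. Iosevich and S. Pedersen, \emph{Spectral and tiling
properties of the unit cube}, Internat. Math. Res. Notices (1998), no.~16,
819--828.

\bibitem[JP]{JP} P. E. T. Jorgensen and S. Pedersen, \emph{Spectral pairs in
Cartesian coordinates}, J. Fourier Anal. Appl. \textbf{5} (1999), 285--302.

\bibitem[Ke]{Ke} O.-H. Keller, \emph{\"Uber die l\"uckenlose Erf\"ullung des
Raumes mit W\"urfeln}, J. Reine Angew. Math. \textbf{163} (1930), 231--248.

\bibitem[Ko]{Ko} M. N. Kolountzakis, \emph{Packing, tiling, orthogonality and
completeness}, Bull. London Math. Soc. \textbf{32} (2000), 589--599.

\bibitem[LRW]{LRW} J. C. Lagarias, J. A. Reeds and Y. Wang, \emph{Orthonormal
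bases of exponentials for the $n$-cube}, Duke Math. J. \textbf{103} (2000),
25--37.

\bibitem[Li]{Li} L. Liehr, \emph{Compactly supported Gabor orthonormal bases},
arXiv:2605.29984.

\bibitem[LP]{LP} M. {\L}ysakowska and K. Przes{\l}awski, \emph{Keller's
conjecture on the existence of columns in cube tilings of $\R^n$},
arXiv:0809.1960.

\end{thebibliography}

\end{document}
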